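# Fourier hyperfunctions with values in a locally complete space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every number $d$ of variables we determine the locally complete spaces $E$ for which $E$-valued Fourier hyperfunctions form a flabby sheaf with the natural supports. The criterion is a splitting property of double sequences in $E$, and it becomes strictly stronger with each additional variable. For $d=1$ and sequentially complete $E$ it is also the exact condition for the representation by boundary values. It is strictly weaker than Kruse's strict admissibility and strictly stronger than the solvability of the $E$-valued Cauchy–Riemann equation on open subsets of the plane. Admissibility and strict admissibility turn out to be equivalent for such $E$.

## 1. Introduction

The purpose of this paper is to decide, for an arbitrary locally complete space $E$ and an arbitrary number $d$ of variables, whether a theory of $E$-valued Fourier hyperfunctions exists.

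Fourier hyperfunctions go back to Sato [14]. Kawai [7] realised them as a flabby sheaf on the radial compactification $D^d$ of $\mathbb R^d$, and Junker [6] treated values in Fréchet spaces. For ordinary hyperfunctions, Domański and Langenbruch [3] went beyond metrisable spaces. They showed that an ultrabornological PLS-space is a possible range exactly if it has the property $(PA)$ of Bonet and Domański [1].

The work closest to ours is Kruse's paper [8]. There a reasonable theory is a flabby sheaf whose sections supported by a compact set $K$ are the elements of $L(\mathcal P_*(K),E)$, where $\mathcal P_*(K)$ is the space of rapidly decreasing holomorphic germs near $K$. For $d=1$, Kruse constructs such a sheaf and represents it by boundary values if $E$ is sequentially complete and strictly admissible [8, Theorem 5.9]. For ultrabornological PLS-spaces he proves that this hypothesis is necessary and equivalent to $(PA)$ [8, Theorem 5.12]. Applications are given in [10]. In [8, Problem 5.14] he asks

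(i) whether strict admissibility is necessary in general,

(ii) whether it follows from admissibility,

(iii) whether the three known classes of strictly admissible spaces are exhaustive, and

(iv) whether the results persist for $d\ge2$.

Call a double sequence $b=(b_{n,j})_{n,j\in\mathbb N}$ in $E$ *row-bounded* if $\{b_{n,j}\mid j\in\mathbb N\}$ is bounded for each $n$. We consider the following conditions, where $\kappa>1$.

**$(H)$** Every row-bounded $b$ is a sum $u+v$ such that $\{e^{-j}u_{n,j}\mid n,j\in\mathbb N\}$ is bounded and $(e^{kj}v_{n,j})$ is row-bounded for every $k\in\mathbb N$.

**$(L_\kappa)$** Every row-bounded $b$ is a sum $u+v$ such that $\{e^{-nj^{1/\kappa}}u_{n,j}\mid n,j\in\mathbb N\}$ is bounded and $(\exp(e^{j^{1/\kappa}})v_{n,j})$ is row-bounded.

Our main result, Theorem 5.3, states that **a reasonable theory in $d$ variables exists if and only if $E$ has $(H)$ for $d=1$, resp. $(L_{2d})$ for $d\ge2$.** The conditions $(L_\kappa)$ become strictly stronger as $\kappa$ grows (Theorem 7.2). Hence no condition independent of $d$ can describe the spaces in question.

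For $d=1$ and sequentially complete $E$ we obtain
$$\text{strictly admissible}\iff\text{admissible}\implies(H)\implies\overline\partial\text{ is onto on }\mathcal C^\infty(U,E)\text{ for all open }U\subset\mathbb C,$$
and neither of the last two implications can be reversed. The boundary value representation of [8] holds exactly under $(H)$ (Theorem 6.3). The answers to (i)–(iv) are no, yes, no and no.

We construct the sheaf by Martineau's duality method [11], as in [3, 8]. The Mittag-Leffler argument follows the pattern of Vogt's work on vector-valued equations ([16], see also [2]). Lemma 3.2 replaces the property $(\Omega)$, which is known in one variable [9]. The transfinite construction in Section 7 adapts an idea of Eklof and Trlifaj [4] from module theory.

Section 2 reduces the problem to two decomposition properties, and Section 3 contains the scalar estimates. Sufficiency is proved in Section 4 and necessity in Section 5. Section 6 deals with admissibility and boundary values, and Section 7 with counterexamples.

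## 2. Notation and Preliminaries

Throughout, $E$ is a locally complete locally convex Hausdorff space over $\mathbb C$. Thus every bounded set lies in a Banach disc $B$, and $(E_B,\|\cdot\|_B)$ is the associated Banach space. We write $z=x+\mathrm iy$ for points of $\mathbb C^d$ and $\mathbb B(z,r)$ for open Euclidean balls in $\mathbb C^d$. The function $\operatorname{sinc}w=\sin(\pi w)/(\pi w)$ satisfies $|\operatorname{sinc}w|\le e^{\pi|\operatorname{Im}w|}$. For standard facts on locally convex spaces see [5, 12, 15].

We identify $X:=D^d=\mathbb R^d\sqcup S^{d-1}_\infty$ with the closed unit ball via $x\mapsto x/(1+|x|)$ and denote the resulting metric by $\rho$. For $x,x'\in\mathbb R^d$ we have
$$\rho(x,x')\le|x-x'|,\qquad \rho(x,x')\le 2|x-x'|/(1+|x|).\tag{2.1}$$
For $K\subset X$ put $K^r:=\{a\in X\mid\rho(a,K)\le r\}$. Let $\mu(K)$ be the surface measure of $K\cap S^{d-1}_\infty$, which is the counting measure if $d=1$.

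For non-empty compact $K$ and $p\in\mathbb N$, let $\mathcal O_p(K)$ be the Banach space of holomorphic functions $\varphi$ on
$$U_p(K):=\{x+\mathrm iy\mid\rho(x,K)<1/p,\ |y|<1/p\}\quad\text{with}\quad\|\varphi\|_{K,p}:=\sup_{U_p(K)}|\varphi(z)|e^{|x|/p}<\infty .$$
Operator norms on $\mathcal O_p(K)$ are also denoted by $\|\cdot\|_{K,p}$. We set $\mathcal P_*(K):=\varinjlim_p\mathcal O_p(K)$ and $\mathcal P_*(\varnothing):=0$.

**2.1 Theorem** ([7, Theorems 2.2.1, 3.2.1, Corollary 3.2.3], see also [13, pp. 247–248]). *$\mathcal P_*(K)$ is a DFS-space in which $\mathcal P_*(X)$ is dense. There is a flabby sheaf on $X$ with global sections $\mathcal P_*(X)'$ whose sections supported by $K$ are $\mathcal P_*(K)'$.*

In particular, $0\to\mathcal P_*(K\cap J)'\to\mathcal P_*(K)'\oplus\mathcal P_*(J)'\to\mathcal P_*(K\cup J)'\to0$ is an exact sequence of Fréchet–Schwartz spaces for compact $K,J$. By duality,
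$$0\to\mathcal P_*(K\cup J)\to\mathcal P_*(K)\oplus\mathcal P_*(J)\xrightarrow{\ \pi\ }\mathcal P_*(K\cap J)\to0,\qquad\pi(\varphi,\psi)=\varphi-\psi,\tag{2.2}$$
is topologically exact. By density we may regard $F_K:=L(\mathcal P_*(K),E)$ as a subspace of $F_X$.

**2.2 Definition.** $E$ *admits Fourier hyperfunctions* on an open set $\Omega\subset X$ if there are a flabby sheaf $\mathcal F$ on $\Omega$ and linear isomorphisms $\Gamma_K(\Omega,\mathcal F)\cong F_K$, for compact $K\subset\Omega$, which commute with the inclusions for $K\subset J$.

This is the notion of [8], with the compatibility made explicit.

**2.3 Lemma.** *If $K$ is the intersection of compact sets $K_i$, then $\bigcap_iF_{K_i}=F_K$.*

*Proof.* Let $T\in\bigcap_iF_{K_i}$. By Theorem 2.1, $e'\circ T\in\mathcal P_*(K)'$ for all $e'\in E'$. Hence $T$ extends to a linear map $\widetilde T$ from $\mathcal P_*(K)$ to the algebraic dual of $E'$. Put $Z:=\widetilde T^{-1}(E)$.

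The unit ball of $Z\cap\mathcal O_p(K)$ has a weakly bounded, hence bounded, image in $E$. By local completeness, $Z\cap\mathcal O_p(K)$ is closed in $\mathcal O_p(K)$ for every $p$. So $Z$ is closed in the DFS-space $\mathcal P_*(K)$. It is also dense. Therefore $\widetilde T\in F_K$. ∎

We shall use two decomposition properties.

**(M1)** $F_{K\cup J}=F_K+F_J$ for all compact $K,J\subset X$.

**(M2)** If $(K_n)$ is a decreasing sequence of compact sets and $T_n\in F_{K_n}$, then there is $T\in F_X$ with $T-\sum_{l<n}T_l\in F_{K_n}$ for all $n$.

**2.4 Lemma.** *a) If (M1) and (M2) hold, then $E$ admits Fourier hyperfunctions on $X$, with the sheaf $\mathcal R(\Omega,E):=F_X/F_{X\setminus\Omega}\cong F_{\overline\Omega}/F_{\partial\Omega}$.*

*b) If $E$ admits Fourier hyperfunctions on $\Omega$, then (M2) holds whenever $\bigcap_n K_n\subset\Omega$.*

*Proof.* a) The restrictions are surjective. By Lemma 2.3, a section which vanishes locally is zero. (M1) glues sections over two open sets, and (M2) glues them over an increasing sequence of open sets. Since every open cover has a countable subcover, we get a flabby sheaf. Its global sections supported by $K$ are $F_K$. The stated isomorphism follows from (M1) and Lemma 2.3.

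b) Finitely many $T_n$ can be added afterwards, so assume $K_1\subset\Omega$. The sections $\sum_{l<n}T_l$ over $\Omega\setminus K_n$ are compatible. Glue them and extend the result to $\Omega$. The extension is supported by $K_1$ and is the required $T$. ∎

When verifying $(H)$ or $(L_\kappa)$, we may move finitely many entries of each row from $u$ to $v$. We may also put finitely many whole rows of $b$ into $u$.

**2.5 Lemma.** *$(L_{\kappa'})\Rightarrow(L_\kappa)\Rightarrow(H)$ for $\kappa'>\kappa>1$. Fréchet spaces satisfy all these conditions.*

*Proof.* For the first implication put $b_{n,j}$ in the place $j'=\lceil j^{\kappa'/\kappa}\rceil$ of row $n$, and note that $0\le j'^{1/\kappa'}-j^{1/\kappa}\to0$. The second holds since $nj^{1/\kappa}\le j$ for large $j$.

If $E$ is a Fréchet space with increasing seminorms $p_n$, let $u_{n,j}=b_{n,j}$ if $p_n(b_{n,j})\le e^{j^{1/\kappa}}$, and $u_{n,j}=0$ otherwise. Then each row of $v=b-u$ is finitely supported. ∎

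## 3. Approximation of $\mathcal P_*$-functionals

The first lemma explains the exponent $2d$: we need about $t^d$ points and about $t^d$ derivatives at each of them.

**3.1 Lemma.** *For $p\in\mathbb N$ there is $c_p>0$ with the following property. Let $K,S$ be non-empty compact sets, $q\ge12p$ and $S^{1/q}\subset K^{1/(2p)}$. For $t\ge1$ there are $\lambda_i\in\mathcal O_p(K)'$ of norm $\le1$ and $\varphi_i\in\mathcal O_p(K)$ of norm $\le2$, $1\le i\le N_t$, such that*
$$\Big\|\varphi-\sum_i\lambda_i(\varphi)\varphi_i\Big\|_{S,q}\le(1+2N_t)e^{-t}\|\varphi\|_{K,p},\qquad\varphi\in\mathcal O_p(K),$$
*and $\limsup_{t\to\infty}N_t/t^{2d}\le c_p\,\mu(S^{1/q})$. If $S^{1/q}\subset\mathbb R^d$, then $N_t=O(t^d)$.*

*Proof.* Put $r=1/(12p)$ and choose a maximal $r$-separated subset $\{x_\nu\}$ of $S^{1/q}\cap\{|x|\le2pt\}$. Let $Z_t\subset\mathcal O_p(K)$ consist of the functions whose derivatives of order $<m:=\lceil t\rceil+1$ vanish at all $x_\nu$.

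Let $\varphi\in Z_t$ have norm $1$ and let $z\in U_q(S)$. If $|x|>2pt$, then $|\varphi(z)|e^{|x|/q}\le e^{-|x|/(2p)}\le e^{-t}$. Otherwise $|z-x_\nu|\le2r$ for some $\nu$. Schwarz's lemma on $\mathbb B(x_\nu,6r)\subset U_p(K)$ then gives $|\varphi(z)|e^{|x|/q}\le e\,3^{-m}\le e^{-t}$.

Let $V$ be an open neighbourhood of $S^{1/q}\cap S^{d-1}_\infty$ in the sphere. Apart from a number of exceptions bounded independently of $t$, the disjoint real balls of radius $r/2$ around the $x_\nu$ lie in the cone over $V$. So there are at most $C_V+c_p\mu(V)t^d$ points $x_\nu$. Their number is bounded if $S^{1/q}\subset\mathbb R^d$. Each point imposes at most $m^d$ conditions, which gives the bounds for $N_t:=\operatorname{codim}Z_t$.

Finally, lift an Auerbach basis of $\mathcal O_p(K)/Z_t$ to vectors $\varphi_i$ of norm $\le 2$, and let $\lambda_i$ be the coordinate functionals. ∎

Taking $S=K$ and summing a telescoping series, we see that the inclusion $\mathcal O_p(K)\to\mathcal O_{12p}(K)$ is nuclear.

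**3.2 Lemma.** *Let $K\neq\varnothing$ be compact, $n\in\mathbb N$ and $\eta>0$. Put $\omega(t):=t$ if $d=1$ and $\omega(t):=e^{\eta t}$ if $d\ge2$. There are $p\ge n$ and constants $C_k$ such that for each $\lambda\in\mathcal O_p(K)'$ of norm $\le1$ and each $t\ge1$ there is $\nu\in\mathcal P_*(K)'$ with*
$$\|\lambda-\nu\|_{K,n}\le e^{-t}\qquad\text{and}\qquad\|\nu\|_{K,k}\le\exp(C_k\omega(t))\quad\text{for all }k.$$

*Proof.* (i) Let $0<r'\le r$. Suppose $\varphi$ is holomorphic with $|\varphi|\le M$ on the $4r$-neighbourhood of a path of length $\le\ell$ from $x'$ to $x$, and $|\varphi|\le\varepsilon$ on $\mathbb B(x',r')$. Apply Hadamard's three circles theorem on complex lines, moving the centre in steps of length $\le r$. This yields
$$|\varphi|\le M^{1-\vartheta}\varepsilon^\vartheta\ \text{ on }\mathbb B(x,r),\qquad\vartheta=c\,2^{-\ell/r},\tag{3.1}$$
where $c\in(0,\frac12]$ depends only on $r'/r$. We also note that
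$$\varepsilon^\vartheta\le e^{-s}+e^{s/\vartheta}\varepsilon\qquad(0\le\varepsilon\le1,\ s\ge0).\tag{3.2}$$

Put $\delta:=\min(1/(10n),\eta/(32n^2))$. Cover $K$ by finitely many open $\rho$-balls $W_a$ with centres $a\in A\subset K$ and radii $\le\delta$, such that $\overline{W_a}\subset\mathbb R^d$ if $a\in\mathbb R^d$. Choose $p\ge8n$ with $K^{1/p}\subset\bigcup_a W_a$.

For $l\ge0$ put $k_l:=2n8^l$ and
$$V_l(a):=\mathbb B(a,1/k_l)\ \text{ if }a\in\mathbb R^d,\qquad V_l(a):=\bigcup_{s\ge k_l}\mathbb B(sa,1/k_l)\ \text{ if }a\in S^{d-1}_\infty,$$
where in the second case $a$ is regarded as a unit vector. Let $Q_l$ be the Banach space of holomorphic functions on the disjoint union of the $V_l(a)$ with $|\varphi|_l:=\sup|\varphi(z)|e^{|x|/k_l}<\infty$. The restriction $\mathcal O_k(K)\to Q_l$ has norm $\le1$ if $k_l\ge2k$.

(ii) We claim that
$$\|\varphi\|_{K,p}\le e^{-t}\|\varphi\|_{K,n}+\exp(C\omega(t))\,|\varphi|_1,\qquad\varphi\in\mathcal O_n(K),\ t\ge1.\tag{3.3}$$
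Let $\|\varphi\|_{K,n}=1$, $\varepsilon:=|\varphi|_1$ and $z\in U_p(K)$. If $|x|\ge2nt$, then $|\varphi(z)|e^{|x|/p}\le e^{-t}$. So let $|x|<2nt$ and $x\in W_a$.

If $a\in\mathbb R^d$, join $x$ to $a$ within $W_a$ by a path of length bounded independently of $x$. If $a$ is at infinity, then $1/(1+|x|)<\delta$ and $\big|x-|x|a\big|\le2\delta|x|$. In this case go straight from $x$ to $|x|a$, and then along the ray to $\max(|x|,k_1)a$.

By (2.1) the path stays in $K^{5\delta}$. With $r=1/(8n)$, its $4r$-neighbourhood lies in $U_n(K)$, and its length satisfies $\ell/r\le\eta t+C$. If $d=1$, the straight piece is absent and $\ell/r\le C$. Now (3.1) with $r'=1/k_1$ and (3.2) give
$$|\varphi(z)|e^{|x|/p}\le e^t\varepsilon^\vartheta\le e^{-t}+e^{t+2t/\vartheta}\varepsilon .$$
Since $t+2t/\vartheta\le C\omega(t)$, this proves (3.3).

(iii) For $l\ge1$ we claim that
$$|\varphi|_l\le e^{-t}|\varphi|_{l-1}+e^{C_lt}|\varphi|_{l+1},\qquad\varphi\in Q_{l-1},\ t\ge1.\tag{3.4}$$
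Let $|\varphi|_{l-1}=1$ and $\varepsilon:=|\varphi|_{l+1}$. We use (3.1) with $r=1/k_l$ and $r'=1/k_{l+1}$. For $a$ at infinity and $s\ge k_l$, take the segment from $\max(s,k_{l+1})a$ to $sa$, which has length $\le k_{l+1}$, and $M=e^{-(s-1)/k_{l-1}}$. As $\vartheta\le\frac12$, we get $|\varphi(z)|e^{|x|/k_l}\le\varepsilon^\vartheta$ on $\mathbb B(sa,r)$, with $\vartheta$ independent of $s$. For $a\in\mathbb R^d$ the constant path gives the same bound up to a constant factor. Now apply (3.2).

(iv) By (3.3) and the Hahn–Banach theorem there is $\nu_1\in Q_1'$ of norm $\le\exp(C_1'\omega(t))$ with $\|\lambda-\nu_1\|_{K,n}\le e^{-t-1}$.

Suppose $\nu_l\in Q_l'$ has norm $\le\exp(C_l'\omega(t))$. Apply (3.4) with $t+l+1+C_l'\omega(t)$ in place of $t$. The Hahn–Banach theorem gives $\nu_{l+1}\in Q_{l+1}'$ of norm $\le\exp(C_{l+1}'\omega(t))$ such that $\nu_{l+1}-\nu_l$ has norm $\le e^{-t-l-1}$ on $Q_{l-1}$. The sequence $(\nu_l)$ converges in every $Q_m'$, and its limit $\nu$ has the required properties. ∎

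## 4. Duality method

In this section $E$ satisfies $(H)$ if $d=1$ and $(L_{2d})$ if $d\ge2$. The next proposition moves a sequence of functionals onto $K$, with errors that are summable in a single Banach space.

**4.1 Proposition.** *Let $K\ne\varnothing$ be compact. There are $p_n\ge n$ and $\delta_n>0$ with the following property. Let $S_n$ be compact sets and $q_n\ge12p_n$ with*
$$S_n^{1/q_n}\subset K^{1/(2p_n)},\qquad\mu(S_n^{1/q_n})<\delta_n,$$
*and let $T_n\in L(\mathcal O_{q_n}(S_n),E)$, where $T_n=0$ if $S_n=\varnothing$. Then there are $R_n\in F_K$ and a Banach disc $B$ such that*
$$\|(T_n-R_n)\varphi\|_B\le2^{-n}\|\varphi\|_{K,n},\qquad\varphi\in\mathcal O_n(K),\ n\in\mathbb N.$$

*Proof.* Take $p_n$ and $\omega=\omega_n$ from Lemma 3.2 with $\eta=1/(10n)$. Put $\delta_n:=1$ if $d=1$, and $\delta_n:=(4n)^{-2d}/((1+4^d)c_{p_n})$ if $d\geq 2$.

(i) Fix $n$ with $S_n\neq\varnothing$, and a Banach disc $B_n$ containing the image of the unit ball under $T_n$. Take $\lambda_i,\varphi_i$ from Lemma 3.1, and approximate $\lambda_i$ by $\nu_i$ as in Lemma 3.2. The operator $T_n^t:=\sum_i\nu_i\otimes T_n\varphi_i$ belongs to $F_K$ and has rank $\le N_t$. For operator norms with values in $E_{B_n}$,
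$$\|T_n-T_n^t\|_{K,n}\le(1+4N_t)e^{-t},\qquad\|T_n^t\|_{K,k}\le2N_t\exp(C_k\omega_n(t)).$$

From now on $t$ runs through the powers of $2$ that are at least $t_n$, where $t_n$ is a large power of $2$. Using an Auerbach basis of the range in $E_{B_n}$, write
$$T_n^{2t}-T_n^t=\sum_{i\le m_t}\lambda_{n,t,i}\otimes b_{n,t,i},\qquad b_{n,t,i}\in B_n,\quad m_t\le N_t+N_{2t}.$$
If $t_n$ is large enough, then
$$\|\lambda_{n,t,i}\|_{K,n}\le e^{-3t/4},\qquad\|\lambda_{n,t,i}\|_{K,k}\le\exp(C_{n,k}\omega_n(2t)),\qquad\sum_tm_te^{-t/4}\le2^{-n}.\tag{4.1}$$
Moreover, $m_t\le(t/(4n))^{2d}$ if $d\ge2$, and $m_t=O(t)$ if $d=1$.

(ii) Let $d\ge2$. For large $t_n$ there is room to put the $b_{n,t,i}$ into row $n$ of a double sequence, at distinct places $j$ with $t/(4n)\le j^{1/(2d)}<t/(2n)$. Fill the remaining places with zeros. By $(L_{2d})$ we get $b_{n,t,i}=u_{n,t,i}+v_{n,t,i}$ with
$$u_{n,t,i}\in e^{t/2}B,\qquad v_{n,t,i}\in\exp(-e^{t/(4n)})B_n',$$
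where $B$ and $B_n'$ are Banach discs.

Let $d=1$. Reserve finitely many rows for each $n$, and put the $b_{n,t,i}$ into these rows at places $t/4\le j<t/2$. By $(H)$ we get a splitting with $u_{n,t,i}\in e^{t/2}B$ and $v_{n,t,i}\in e^{-kt}B_{n,k}'$ for every $k$.

We have $\omega_n(2t)=e^{t/(5n)}$ in the first case and $\omega_n(2t)=2t$ in the second. So by (4.1) the series
$$R_n:=T_n^{t_n}+\sum_{t,i}\lambda_{n,t,i}\otimes v_{n,t,i}$$
converges on every $\mathcal O_k(K)$ and defines an element of $F_K$. On $\mathcal O_n(K)$ we have $T_n-R_n=\sum_{t,i}\lambda_{n,t,i}\otimes u_{n,t,i}$, and (4.1) gives the estimate. ∎

**4.2 Lemma.** *If $K,J$ are compact and $\mu(K\cap J)=0$, then $F_{K\cup J}=F_K+F_J$.*

*Proof.* By (2.2) we may assume $S:=K\cap J\ne\varnothing$, and we have to extend a given $T\in F_{K\cup J}$ from $\ker\pi$ to $\mathcal P_*(K)\oplus\mathcal P_*(J)$. Put $G_m:=\mathcal O_m(K)\oplus\mathcal O_m(J)$.

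By Grothendieck's factorisation theorem, the Banach space $G_m\cap\ker\pi$ embeds continuously into some $\mathcal O_p(K\cup J)$. By the remark after Lemma 3.1, $T$ is a nuclear map from $G_m\cap\ker\pi$ into some $E_B$. Hence it has an extension $A_m\in L(G_m,E)$.

Apply Proposition 4.1 to the compact set $S$, with $S_n=S$. Its hypotheses hold for large $q_n$ because $\mu(S)=0$. The Banach spaces $\pi(G_m)$, with the quotient norms, exhaust $\mathcal P_*(S)$. By the factorisation theorem there is an increasing sequence $(m_n)$ such that $\mathcal O_{q_n}(S)\subset\pi(G_{m_n})$ continuously.

On $G_{m_n}$ we have $A_{m_{n+1}}-A_{m_n}=T_n\circ\pi$ for some $T_n\in L(\pi(G_{m_n}),E)$. Let $R_n\in F_S$ be given by Proposition 4.1. Since $\pi(G_{m_n})\subset\mathcal O_{m_n}(S)$ continuously, the formula
$$A_{m_n}-\sum_{l<n}R_l\circ\pi+\sum_{l\ge n}(T_l-R_l)\circ\pi$$
defines a continuous operator on $G_{m_n}$. These operators are compatible, and they agree with $T$ on $\ker\pi$. ∎

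**4.3 Theorem.** *(M1) and (M2) hold.*

*Proof.* (i) Let $K\ne\varnothing$ be compact, with $p_n,\delta_n$ as in Proposition 4.1. The level set $\{\rho(\cdot,K)=r\}$ is $\mu$-null for all but countably many $r$. Choose such radii $r_n$, strictly decreasing to $0$, with $r_n\le1/(3p_n)$ and $\mu(K^{r_n}\setminus K)<\delta_n$. We first prove (M2) for the sequence $(K^{r_n})$.

Let $T_n\in F_{K^{r_n}}$ and $S_n:=\{r_{n+1}\le\rho(\cdot,K)\le r_n\}$. Starting from $A_1=0$, Lemma 4.2 lets us write recursively
$$T_n+A_n=T_n'+A_{n+1},\qquad T_n'\in F_{S_n},\quad A_{n+1}\in F_{K^{r_{n+1}}}.$$
Since $\sum_{l<n}(T_l-T_l')=A_n$, we may replace $T_n$ by $T_n'$.

For large $q_n$, Proposition 4.1 applies and yields $R_n\in F_K$. The series $\sum_{l\ge n}(T_l'-R_l)$ converges on every $\mathcal O_k(K^{r_n})$. Hence $T:=\sum_{l\geq 1}(T_l'-R_l)$ is as required.

(ii) Let $(K_n)$ and $(T_n)$ be as in (M2), and put $K:=\bigcap_n K_n$. If $K=\varnothing$, the sequence terminates and there is nothing to prove. Otherwise choose an increasing sequence $(m_n)$ with $K_{m_n}\subset K^{r_n}$.

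Apply (i) to the sums $\sum_{m_n\le l<m_{n+1}}T_l$ and add $\sum_{l<m_1}T_l$. We obtain $T$ with $T-\sum_{l<m_n}T_l\in F_{K^{r_n}}$ for all $n$. For fixed $k$ it follows that $T-\sum_{l<k}T_l\in F_{K_k\cup K^{r_n}}$ for all large $n$. Lemma 2.3 gives (M2).

(iii) Let $T\in F_{K\cup J}$ with $K\ne\varnothing$. The compact sets $(K\cup J)\cap K^{r_n}$ and $J\cap\{\rho(\cdot,K)\ge r_n\}$ cover $K\cup J$ and have $\mu$-null intersection. By Lemma 4.2, $T=A_n+D_n$ with $A_n\in F_{K^{r_n}}$ and $D_n\in F_J$.

By Lemma 2.3, $D_{n+1}-D_n\in F_{J\cap K^{r_n}}$. So (M2) gives $D\in F_J$ with $D-D_n\in F_{K^{r_n}}$ for all $n$. Thus $T-D\in\bigcap_nF_{K^{r_n}}=F_K$. ∎

## 5. Necessity

**5.1 Proposition.** *Let $d=1$. If (M2) holds for all decreasing sequences $K_n=[t_n,\infty]$ with $t_n\to\infty$, then $E$ has $(H)$.*

*Proof.* (i) Put $h(z):=z^2-2\pi z\sin(z/2)$ and $\psi:=e^{\mathrm iz-h}$. There is $c>0$ with
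$$|\psi(z)^j|e^{|x|}\le e^{j(c-x^2/2)},\qquad|y|<1,\ j\in\mathbb N.\tag{5.1}$$
We have $h(x+2\pi)-h(x)=4\pi(x+\pi)(1+\sin(x/2))$. Hence for $l\ge0$ the function $\psi$ maps $I_l:=[4\pi l-\pi,4\pi l+\pi]$ to a closed curve which winds once around $0$.

Choose $\beta_l>0$ with $|\psi|\ge2e^{-\beta_l}$ on $I_l$. For a bounded sequence $(b_j)$ in $E$, the formula
$$S\varphi:=\frac1{2\pi\mathrm i}\int_{I_l}\varphi(x)\sum_{j\ge1}e^{-\beta_lj}\,b_j\,\psi(x)^{-j-1}\psi'(x)\,\mathrm dx$$
defines $S\in F_{I_l}$ with $S(\psi^j)=e^{-\beta_lj}b_j$ for all $j$.

(ii) Put $M_n:=2^n(\beta_n+c)$. We show that every row-bounded $b$ is a sum $u+v$ with $\{e^{-M_nj}u_{n,j}\}$ bounded and $(e^{kj}v_{n,j})$ row-bounded for all $k$.

Let $\sigma=\sigma(n,j):=2^{n-1}(2j-1)$, so that $j\le\sigma\le2^nj$. By (i) there is $T_n\in F_{I_n}$ with $T_n(\psi^{\sigma(n,j)})=e^{-\beta_n\sigma(n,j)}b_{n,j}$ which annihilates all other positive powers of $\psi$. Take $T$ from (M2) with $K_n=[4\pi n-\pi,\infty]$, and put $u_{n,j}:=e^{\beta_n\sigma}T(\psi^\sigma)$. By (5.1), $\{e^{-M_nj}u_{n,j}\}$ is bounded. For every $m>n$,
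$$u_{n,j}-b_{n,j}=e^{\beta_n\sigma}\Big(T-\sum_{l<m}T_l\Big)(\psi^\sigma).$$
The functional on the right lies in $F_{K_m}$. Taking $m$ large in (5.1) gives the decay of $v=b-u$ for any prescribed $k$.

(iii) Let $b$ be row-bounded, let $0\le\tau_1<\tau_2<\dots$ increase rapidly, and put $\psi_n:=\psi(\cdot-\tau_n)$. By (i) and translation there is $T_n\in F_{\tau_n+I_0}$ with $T_n(\psi_n^j)=e^{-\beta_0j}b_{n,j}$. Take $T$ from (M2) with $K_n=[\tau_n-\pi,\infty]$, and put $u'_{n,j}:=e^{\beta_0j}T(\psi_n^j)$.

The functional $T-T_n$ is supported outside $(\tau_{n-1}+\pi,\tau_{n+1}-\pi)$, where $\tau_0:=-\infty$. If the gaps between the $\tau_n$ are large enough, (5.1) shows that $(e^{M_nj}(b_{n,j}-u'_{n,j}))$ is row-bounded. Moreover, $u'_{n,j}\in e^{\tau_n+(\beta_0+c)j}B$ for a single Banach disc $B$.

Replace $u'_{n,j}$ by $0$ for $j<\tau_n$. Apply (ii) to $(e^{M_nj}(b_{n,j}-u'_{n,j}))$ and multiply the result by $e^{-M_nj}$. We obtain $(H)$ with $e^{-Nj}$ in place of $e^{-j}$, for a fixed integer $N\ge\beta_0+c+1$. Splitting each row into the $N$ rows $(b_{n,Nj+i})_j$, $0\le i<N$, removes the factor $N$. ∎

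**5.2 Proposition.** *Let $d\ge2$. If (M2) holds for all sequences whose intersection is the point at infinity in the direction of the first unit vector $\mathbf e_1$, then $E$ has $(L_{2d})$.*

*Proof.* (i) Put $\alpha_j:=j^{1/(2d)}$. For $t=2,4,8,\dots$ let
$$I_t:=\{j\mid t/2\le\alpha_j<t\},\qquad Q_{n,t}:=40t(2^n\mathbf e_1+\mathbf e_2)+[0,t]^d .$$
Since $I_t$ has fewer than $t^{2d}$ elements, we can choose distinct points $a_{n,j}\in Q_{n,t}\cap t^{-1}\mathbb Z^d$ for $j\in I_t$. Let $K_n$, resp. $K_n'$, be the closure in $X$ of the union of all $Q_{m,t}$ with $m\ge n$, resp. $m\ne n$. The sets $K_n$ decrease to the point in the statement.

On $Q_{m,t}$ we have $80/81\le2^mx_2/x_1\le41/40$ and $|x|\le Cx_1$. Hence $K_n'$ is disjoint from the closure of the cone
$$W_n:=\{x_1>0,\ \tfrac34x_1\le2^nx_2\le\tfrac54x_1\}.$$
On the other hand, $W_n$ contains all points within distance $2t$ of $Q_{n,t}$ in the maximum norm. So there is $k=k(n)$ such that for $j\in I_t$
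$$|x-a_{n,j}|_\infty\ge2t\qquad\text{if }z\in U_k(K_n'),\ \text{ or if }x=a_{n,j'}\text{ with }j'\notin I_t.\tag{5.2}$$

For $j\in I_t$ and $a=a_{n,j}$ define
$$\varphi_{n,j}(z):=\prod_{i=1}^de^{1-\cosh(z_i-a_i)}\operatorname{sinc}(t(z_i-a_i)).$$
Then $\varphi_{n,j}(a_{n,j'})=\delta_{jj'}$ for $j,j'\in I_t$. Since $\cos 1>1/2$, there is $C=C(d)$ with
$$|\varphi_{n,j}(z)|e^{|x|}\le\exp\big(C2^nt-\tfrac18e^{|x-a|_\infty}\big),\qquad|y|<1.\tag{5.3}$$
At the points in (5.2) the right-hand side is at most $C_n\exp(-e^{\alpha_j})$.

(ii) Let $b$ be row-bounded. As $|a_{n,j}|\ge\alpha_j$, the formula $T_n\varphi:=\sum_j\varphi(a_{n,j})b_{n,j}$ defines a functional supported by the closure of $\bigcup_tQ_{n,t}$. Take $T$ from (M2). Then $T-T_n\in F_{K_n'}$.

Put $u_{n,j}:=T\varphi_{n,j}$. By (5.3), $\{e^{-2C2^n\alpha_j}u_{n,j}\}$ is bounded. For $j\in I_t$,
$$u_{n,j}-b_{n,j}=(T-T_n)\varphi_{n,j}+\sum_{j'\notin I_t}\varphi_{n,j}(a_{n,j'})b_{n,j'} .$$
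By (5.2) and (5.3), $(\exp(e^{\alpha_j})(u_{n,j}-b_{n,j}))$ is row-bounded.

(iii) It remains to replace $2C2^n$ by $n$. Merge the rows $4^m\le n<4^{m+1}$ of $b$ into the $m$th row of a new double sequence, putting $b_{n,j}$ in the place $j'=4^{m+1}(j-1)+n$. Since $2d\ge4$, we have $\alpha_j\le\alpha_{j'}\le2^{(m+1)/2}\alpha_j$. Moreover, $2C2^m2^{(m+1)/2}\le4^m\le n$ for large $m$. Apply (ii) to the new double sequence, and put the finitely many exceptional rows into $u$. ∎

**5.3 Theorem.** *Let $d\in\mathbb N$ and let $E$ be locally complete. The following are equivalent.*

*a) $E$ admits Fourier hyperfunctions on some open subset of $D^d$ which contains a point at infinity.*

*b) $E$ admits Fourier hyperfunctions on $D^d$.*

*c) $E$ has $(H)$ if $d=1$, resp. $(L_{2d})$ if $d\ge2$.*

*In this case $\Omega\mapsto L(\mathcal P_*(\overline\Omega),E)/L(\mathcal P_*(\partial\Omega),E)$ is a flabby sheaf with the required supports.*

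*Proof.* c)⇒b) and the last assertion follow from Theorem 4.3 and Lemma 2.4 a). The implication b)⇒a) is trivial. For a)⇒c), an orthogonal change of coordinates moves the given point at infinity to the direction $\mathbf e_1$. Now use Lemma 2.4 b) and Proposition 5.1, resp. 5.2. ∎

## 6. Admissibility and boundary values

In this section $d=1$, $E$ is sequentially complete and $\overline{\mathbb C}:=\overline{\mathbb R}+\mathrm i\mathbb R$.

For compact $K\subset\overline{\mathbb R}$, the space $\mathcal E^{exp}(\overline{\mathbb C}\setminus K,E)$ consists of the smooth functions $f\colon\mathbb C\setminus K\to E$ such that, for all $\varepsilon>0$ and $\beta$, the function $e^{-\varepsilon|x|}\partial^\beta f$ is bounded on the finite part of each compact subset of $\overline{\mathbb C}\setminus K$. Its holomorphic elements form $\mathcal O^{exp}(\overline{\mathbb C}\setminus K,E)$.

The space $E$ is *admissible* if $\overline\partial$ is surjective on $\mathcal E^{exp}(\overline{\mathbb C}\setminus K,E)$ for every $K$. It is *strictly admissible* if, in addition, $\overline\partial$ is surjective on $\mathcal C^\infty(U,E)$ for every open $U\subset\mathbb C$. By [8, Theorem 3.6] there are isomorphisms
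$$\mathcal O^{exp}(\overline{\mathbb C}\setminus K,E)/\mathcal O^{exp}(\overline{\mathbb C},E)\cong F_K\tag{6.1}$$
which commute with inclusions. We write $\mathscr CT$ for a function representing $T\in F_K$.

**6.1 Proposition.** *If $E$ has $(H)$, then $\overline\partial$ is surjective on $\mathcal C^\infty(U,E)$ for every open $U\subset\mathbb C$.*

*Proof.* By a locally finite partition of unity, write a given right-hand side as $f=\sum_n f_n$ with compact supports $S_n\subset U$. We arrange that the spherical diameter of $S_n$ is at most its spherical distance to the complement of $U$ in the Riemann sphere. These distances tend to $0$.

Rotate the sphere so that a nearest point of the complement goes to $\infty$, and multiply by a suitable small constant. For all large $n$ this gives Möbius maps $w_n$, holomorphic on $U$, such that $|w_n|>2$ on $S_n$ and $w_n\to0$ locally uniformly on $U$.

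The function $g_n:=f_n*\frac1{\pi z}$ solves $\overline\partial g_n=f_n$ and is holomorphic on the sphere outside $S_n$. Hence $g_n=\sum_{j\ge0}b_{n,j}w_n^j$ where $|w_n|<1$, with $b$ row-bounded. Applying $(H)$ to $(2^nb_{n,j})_{j\ge1}$ yields $b=u+v$ with $u_{n,j}\in2^{-n}e^jB$, such that
$$h_n:=b_{n,0}+\sum_{j\ge1}v_{n,j}w_n^j$$
is holomorphic on $U$. Put $h_n:=0$ for the finitely many remaining $n$.

Where $|w_n|\le1/(2e)$, we have $\|g_n-h_n\|_B\le2^{-n}$. So $g:=\sum_n(g_n-h_n)$ is smooth on $U$ and $\overline\partial g=f$. ∎

**6.2 Theorem.** *Every admissible space $E$ has $(H)$ and is strictly admissible.*

*Proof.* By Propositions 5.1 and 6.1 it suffices to verify (M2) for $K_n=[t_n,\infty]$ with $t_n\to\infty$. Put $f_n:=\mathscr CT_n$. Choose smooth functions $\chi_n$ with bounded derivatives which equal $1$ on $\{x\ge t_n-1,\ |y|\le1/(2n)\}$ and are supported in $\{x\ge t_n-2,\ |y|\le1/n\}$.

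Each compact subset of $\overline{\mathbb C}\setminus\{\infty\}$ meets only finitely many of these supports. So $\sum_n f_n\overline\partial\chi_n$ lies in $\mathcal E^{exp}(\overline{\mathbb C}\setminus\{\infty\},E)$ and equals $\overline\partial g$ for some $g$ in that space. The function $f:=\sum_n\chi_nf_n-g$ satisfies
$$f-\sum_{l<n}f_l=\sum_{l<n}(\chi_l-1)f_l+\sum_{l\ge n}\chi_lf_l-g\in\mathcal O^{exp}(\overline{\mathbb C}\setminus K_n,E)$$
for every $n$. By (6.1) it represents the required $T$. ∎

We recall the remaining spaces of [8]. Let $U\subset\overline{\mathbb C}$ be open with $U\cap\overline{\mathbb R}=\Omega$. Let $Z_n$ be the set of $z\in U\cap\mathbb C$ with $|y|<n$, with distance $>1/n$ from $\mathbb C\cap\partial U$, and with $\pm x<n$ whenever $\pm\infty\notin\Omega$.

The space $\mathcal O^{exp}(U,E)$ consists of the holomorphic $f$ on $U\cap\mathbb C$ for which $e^{-|x|/n}f$ is bounded on $Z_n$ for every $n$. The space $\mathcal O^{exp}(U\setminus\overline{\mathbb R},E)$ is defined in the same way on $(U\cap\mathbb C)\setminus\mathbb R$, using $Z_n\cap\{|y|>1/n\}$. The quotient of the second space by the first is denoted by $bv(\Omega,E)$.

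**6.3 Theorem.** *The spaces $bv(\Omega,E)$ are independent of $U$ and form a flabby sheaf if and only if $E$ has $(H)$. In this case $\mathscr C$ induces an isomorphism of sheaves $\mathcal R(\cdot,E)\cong bv(\cdot,E)$.*

*Proof.* Call $f$ *regular* at $a\in\overline{\mathbb R}$ if it extends holomorphically to the finite part of a neighbourhood of $a$ in $\overline{\mathbb C}$ on which $e^{-\varepsilon|x|}f$ is bounded for all $\varepsilon>0$.

A function $f\in\mathcal O^{exp}(U\setminus\overline{\mathbb R},E)$ lies in $\mathcal O^{exp}(U,E)$ exactly if it is regular at all points of $\Omega$. Indeed, for large $k$ the set $Z_n$ is covered by $Z_k\cap\{|y|>1/k\}$, a compact subset of $U\cap\mathbb C$, and prescribed neighbourhoods of the infinite points of $\Omega$. Likewise, by (6.1), $T\in F_K$ exactly if $\mathscr CT$ is regular at all points outside $K$.

Hence $\mathscr C$ induces injections $\mathcal R(\Omega,E)\to bv(\Omega,E)$ which commute with restrictions. If $bv(\cdot,E)$ is a flabby sheaf, then its global sections supported by $K$ are $F_K$, and Theorem 5.3 gives $(H)$.

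Conversely, assume $(H)$ and let $f\in\mathcal O^{exp}(U\setminus\overline{\mathbb R},E)$. It suffices to find for each $a\in\Omega$ a function $f_a\in\mathcal O^{exp}(\overline{\mathbb C}\setminus\overline{\mathbb R},E)$ such that $f-f_a$ is regular at $a$. For then the corresponding functionals agree on overlaps of small neighbourhoods. By Theorem 5.3 they glue to some $T\in F_X$, and $f-\mathscr CT$ is regular on $\Omega$.

Let $a\in\mathbb R$. Take an open disc $V\subset U$ centred at $a$ and put $I:=\overline V\cap\mathbb R$. By Proposition 6.1, the Cousin problem for the cover $\{V,\mathbb C\setminus I\}$ of $\mathbb C\setminus\partial I$ is solvable. This gives $f_a$, holomorphic on $\mathbb C\setminus I$, such that $f-f_a$ extends to $V$. Subtracting the entire part of the Laurent series of $f_a$ at infinity, we achieve $f_a\in\mathcal O^{exp}(\overline{\mathbb C}\setminus I,E)$.

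Let $a=\infty$; the case $a=-\infty$ is symmetric. Choose $c\in\mathbb R$ and $\varepsilon_0>0$ with $[c-1,\infty]+\mathrm i[-2\varepsilon_0,2\varepsilon_0]\subset U$. The function $\tilde f:=f-f_c$ is holomorphic near $c$. For $0<\varepsilon\le\varepsilon_0$ let $\gamma_\varepsilon$ be the positively oriented boundary of $(c,\infty)+\mathrm i(-\varepsilon,\varepsilon)$, and put
$$\Phi_\varepsilon(z):=\frac1{2\pi\mathrm i}\int_{\gamma_\varepsilon}\tilde f(\zeta)\frac{e^{-(z-\zeta)^2}}{z-\zeta}\,\mathrm d\zeta .$$
By Cauchy's theorem, the values of $\Phi_\varepsilon$ outside $\gamma_\varepsilon$ fit together to a function $\Phi$. The Gaussian factor gives $\Phi\in\mathcal O^{exp}(\overline{\mathbb C}\setminus[c,\infty],E)$. By Cauchy's formula, $\tilde f-\Phi=-\Phi_{\varepsilon_0}$ inside $\gamma_{\varepsilon_0}$, and this function is regular at $\infty$. So $f_\infty:=f_c+\Phi$ is as required. ∎

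## 7. Counterexamples

Let $\kappa\ge1$. Call a bounded set $B$ in a locally convex space $Y$ *$\kappa$-thin* if, for every $A\in L(Y,\ell^\infty)$, the set $A(B)$ lies within distance $e^{-t}$ of a subspace of dimension $O(t^\kappa)$ as $t\to\infty$. Finite sums, multiples and closed absolutely convex hulls of $\kappa$-thin sets are $\kappa$-thin.

**7.1 Proposition.** *For $\kappa\ge1$ there is a sequentially complete space $E=E^{(\kappa)}$ which contains $E_0:=\bigoplus_{\mathbb N}\ell^\infty$ as a topological subspace and has the following properties.*

*a) Every countable bounded subset of $E$ lies in the sum of a bounded subset of $E_0$ and a $\kappa$-thin set.*

*b) If $\kappa>1$, then $E$ has $(L_\kappa)$. If $\kappa=1$, then $\overline\partial$ is surjective on $\mathcal C^\infty(U,E)$ for all open $U\subset\mathbb C$.*

*Proof.* (i) Let $Y$ be complete, embedded as a closed subspace into a product $\Pi$ of Banach spaces. A *task* in $Y$ is a row-bounded double sequence to be split if $\kappa>1$, and a right-hand side $f\in\mathcal C^\infty(U,Y)$ if $\kappa=1$. To each task we attach a DFS-space $G$ and a map $\theta\in L(G,\Pi/Y)$ such that the space
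$$Y_\theta:=\{(\xi,\zeta)\in\Pi\times G\mid\xi+Y=\theta\zeta\}\supset Y\times\{0\}=Y$$
has two properties: the task is solvable in $Y_\theta$, and each bounded subset of $G$ lies in the projection of a $\kappa$-thin subset of $Y_\theta$.

*Case $\kappa>1$.* Put $\alpha_j:=j^{1/\kappa}$ and
$$w_k(n,j):=e^{-n\alpha_j/k}\ \text{ if }n\ge k,\qquad w_k(n,j):=\exp(e^{\alpha_j}+k\alpha_j)\ \text{ if }n<k.$$
Then $w_k/w_{k+1}\le e^{-n\alpha_j/(k(k+1))}$. So the spaces $G_k:=\{\zeta\mid\sum|\zeta_{n,j}|/w_k(n,j)<\infty\}$ define a DFS-space $G$. Denote its unit vectors by $\mathbf e_{n,j}$.

Split the task in $\Pi$ as $b=u+v$ such that, in each factor, $\|u_{n,j}\|\le e^{\alpha_j}$ and the rows of $v$ are finitely supported. Put $\xi^k_{n,j}:=u_{n,j}$ for $n\ge k$ and $\xi^k_{n,j}:=-v_{n,j}$ for $n<k$. Then $w_k\xi^k$ is bounded in $\Pi$, and $\xi^k-\xi^{k+1}$ is the $k$th row of $b$. Hence
$$\theta\zeta:=\sum_{n,j}\zeta_{n,j}\xi^k_{n,j}+Y,\qquad\zeta\in G_k,$$
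is well defined and continuous.

The vectors $\eta^k_{n,j}:=(\xi^k_{n,j},\mathbf e_{n,j})$ lie in $Y_\theta$, and $w_k\eta^k$ is bounded. Thus $b_{n,j}=\eta^1_{n,j}-\eta^{n+1}_{n,j}$ solves the task. Comparing $\eta^k$ with $\eta^{k+1}$, we see that even $e^{n\alpha_j/(k(k+1))}w_k\eta^k$ is bounded. There are only $O(t^\kappa)$ pairs $(n,j)$ with $n\alpha_j\le t$. So the closed absolutely convex hull of the entries of $w_k\eta^k$ is $\kappa$-thin. Its projection contains the unit ball of $G_k$.

*Case $\kappa=1$.* Solve $\overline\partial g=f$ in $\mathcal C^\infty(U,\Pi)$, factor by factor, using Lemma 2.5 and Proposition 6.1. Let $G:=\mathcal O(U)'_b$ and $\theta\zeta:=\int g\,\mathrm dm+Y$, where $m$ is a compactly supported measure representing $\zeta$. This is independent of $m$, because $\xi'\circ g$ is holomorphic for each $\xi'\in\Pi'$ vanishing on $Y$.

A bounded subset of $G$ is represented by measures of bounded mass on one compact set $S\subset U$. Hence $\theta$ is continuous. The function $z\mapsto(g(z),\delta_z)$ solves the task in $Y_\theta$.

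Near $S$ the equation has a $Y$-valued solution $g_S$. The map $z\mapsto(g(z)-g_S(z),\delta_z)\in Y_\theta$ is holomorphic near $S$. By Taylor expansion on finitely many discs, it maps $S$ to a $1$-thin set. A multiple of the closed absolutely convex hull of this set projects onto a superset of the given bounded set.

(ii) Define $Y^+$ like $Y_\theta$, using the direct sum of the spaces $G$ over all tasks in $Y$. As a closed subspace of a complete space, $Y^+$ is complete. It contains $Y$ as a closed subspace and solves all tasks in $Y$. A bounded subset of the direct sum involves only finitely many summands. So each bounded subset of $Y^+$ lies in the sum of a bounded subset of $Y$ and a $\kappa$-thin set.

Put $E_{\gamma+1}:=E_\gamma^+$, and take inductive limits at limit ordinals $\gamma\le\omega_1$. At a countable limit ordinal this is a strict inductive limit of a sequence of complete spaces. It is therefore complete, induces the given topologies, and each of its bounded sets lies in an earlier space [15, II.6.4–6.6]. By induction, the decomposition in a) holds for all bounded subsets of $E_\gamma$, $\gamma<\omega_1$.

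Let $E:=E_{\omega_1}$. A continuous seminorm on $E_\gamma$ extends to $E$ by transfinite recursion. Hence $E$ is Hausdorff and contains each $E_\gamma$ as a topological subspace, which is closed because it is complete. Every separable subset of $E$ lies in some $E_\gamma$ with $\gamma<\omega_1$. Thus $E$ is sequentially complete and satisfies a). Every task in $E$ is a task in some $E_\gamma$ and is solved in $E_{\gamma+1}$. ∎

**7.2 Theorem.** *a) For $\kappa'>\kappa>1$, the space $E^{(\kappa)}$ has $(L_\kappa)$ but not $(L_{\kappa'})$. In particular, for every $d\in\mathbb N$ there is a sequentially complete space which admits Fourier hyperfunctions on $D^d$ but not on $D^{d+1}$.*

*b) For $1<\kappa<2$, the space $E^{(\kappa)}$ admits Fourier hyperfunctions in one variable but is not admissible.*

*c) The operator $\overline\partial$ is surjective on $\mathcal C^\infty(U,E^{(1)})$ for all open $U\subset\mathbb C$, but $E^{(1)}$ does not admit Fourier hyperfunctions in one variable.*

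*Proof.* By the Hahn–Banach theorem, the $N$th coordinate map of $E_0$ extends to $\pi_N\in L(E,\ell^\infty)$. A bounded subset of $E_0$ is annihilated by $\pi_N$ for large $N$. So Proposition 7.1 a) gives the first of the following two facts.

(†) For each countable bounded $B\subset E$ there is $N$ such that $\pi_N(B)$ lies within $e^{-t}$ of a subspace of dimension $O(t^\kappa)$.

(‡) Suppose that $m$ vectors in $\ell^\infty$ restrict to the identity matrix on some $m$ coordinates. Then they cannot all lie at distance $<1/m$ from a subspace of dimension $<m$.

The second fact holds because a perturbation of the identity matrix by entries of modulus $<1/m$ is invertible.

a) Let $b_{n,j}$ be the $j$th unit vector of the $n$th summand of $E_0$. Suppose $b=u+v$ as in $(L_{\kappa'})$, and put $\alpha_j:=j^{1/\kappa'}$. Choose $N$ by (†) for $\{e^{-n\alpha_j}u_{n,j}\}$, and take $t=(N+1)\alpha_{2m}$. The $m$ unit vectors $\pi_Nb_{N,j}$, $m<j\le2m$, then lie within $o(1/m)$ of a subspace of dimension $O(m^{\kappa/\kappa'})$. This contradicts (‡). For the last assertion take $\kappa=2d$ and use Theorem 5.3 and Lemma 2.5.

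b) The first assertion follows from Lemma 2.5 and Theorem 5.3. For $|y|<n+2$ define a bounded holomorphic function with values in the $n$th summand of $E_0$ by
$$f_n(z):=\big(e^{-\pi(n+2)t}\operatorname{sinc}(tz-m)\big)_{t\in\mathbb N,\ 0\le m<t^2}.$$
Let $\chi_n=\chi_n(y)$ be smooth, equal to $1$ for $|y|\le n$ and supported in $|y|<n+1$. If $E$ were admissible, there would be $g\in\mathcal E^{exp}(\overline{\mathbb C},E)$ with $\overline\partial g=\sum_n f_n\overline\partial\chi_n$.

Choose $N$ by (†) for $\{e^{-|x|}g(x)\mid x\in\mathbb Q\}$, and put $\gamma:=\pi(N+2)$. The function $\Phi:=\chi_Nf_N-\pi_Ng$ is entire and is $O(e^{|x|})$ on each horizontal strip. Consider the $t^2$ points $x=m/t$, $0\le m<t^2$, for large $t\in\mathbb N$.

By (†), the vectors $\pi_Ng(x)$ lie within $e^{-(\gamma+1)t}$ of a subspace of dimension $O(t^\kappa)$. Next, expand $\Phi$ at the integer $\lfloor x\rfloor$ up to degree $t/2$, and use Cauchy's inequalities with radius $e^{2\gamma+4}$. This shows that the vectors $\Phi(x)$ lie within $O(e^{-(\gamma+1)t})$ of a subspace of dimension $\le t(t/2+1)$.

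So the $t^2$ vectors $e^{\gamma t}f_N(m/t)$ lie within $O(e^{-t})$ of a subspace of dimension $t^2/2+o(t^2)$. They restrict to the identity matrix on the coordinates $(t,\cdot)$. This contradicts (‡).

c) The first assertion is Proposition 7.1 b). Index the rows by pairs $(n,i)$, and let $b_{(n,i),j}$ be the unit vector with index $(i,j)$ in the $n$th summand $\ell^\infty\cong\ell^\infty(\mathbb N^2)$. Suppose $b=u+v$ as in $(H)$. Choose $N$ by (†) for $\{e^{-j}u_{(n,i),j}\}$, with dimension bound $Ct$, and fix an integer $I>3C$.

Take $t=3m$. The $Im$ unit vectors $\pi_Nb_{(N,i),j}$, where $i\le I$ and $m<j\le2m$, lie within $O(e^{-m})$ of a subspace of dimension $\le3Cm$. This contradicts (‡) for large $m$. So $(H)$ fails, and Theorem 5.3 applies. ∎

**7.3 Remark.** We can now answer the four parts of [8, Problem 5.14] for sequentially complete spaces.

(i) Strict admissibility is not necessary, by Theorem 7.2 b). For the spaces of [8, Example 4.5 b)], such as the space of test functions, the unweighted operator $\overline\partial$ is not surjective. By Proposition 6.1 and Theorem 5.3 they admit no Fourier hyperfunctions.

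(ii) Admissibility and strict admissibility are equivalent, by Theorem 6.2.

(iii) The classes in [8, Theorem 4.3] are not exhaustive. The product $\ell^2\times\mathcal D'(\mathbb R)$ is strictly admissible because both factors are. It is neither a Fréchet space, nor the strong dual of one, nor a PLS-space.

(iv) The results of [8] do not carry over unchanged to $d\ge2$. The space $\mathcal S'(\mathbb R)\cong s'$ has $(PA)$ but fails every $(L_\kappa)$. To see this, let $b_{n,j}:=m^n\mathbf e_m$ with $m=\lceil e^{nj^{1/\kappa}}\rceil$, and suppose $b=u+v$ as in $(L_\kappa)$. The $m$th coordinate of $u_{n,j}$ is at most $Cm^k$ in modulus, with $C$ and $k$ independent of $n$ and $j$. The $m$th coordinate of $v_{n,j}$ tends to $0$ as $j\to\infty$. This is impossible for $n>k$.

We have treated boundary values only for $d=1$. A description of the sheaf of Theorem 5.3 by relative cohomology for $d\ge2$ is not attempted here.
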